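\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tR}{\widetilde{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Combinatorial invariance for elementary intervals]{A short proof of combinatorial invariance for elementary intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barkley and Gaetz showed that the Kazhdan--Lusztig $R$-polynomial of an elementary Bruhat interval in $S_n$ is determined by the interval as a poset. We give a short proof by deletion--contraction, assuming only Dyer's path formula and his theorem that an interval determines its Bruhat graph.
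\end{abstract}
\maketitle

\section{Introduction}

To each pair $u\le v$ in the Bruhat order of a Coxeter group, Kazhdan and Lusztig \cite{KL} attached two polynomials $P_{u,v}(q)$ and $R_{u,v}(q)$. The first family measures the singularities of Schubert varieties. It is computed from the second, or equivalently from the polynomials $\tR_{u,v}$ defined by
\[R_{u,v}(q)=q^{(\ell(v)-\ell(u))/2}\,\tR_{u,v}(q^{1/2}-q^{-1/2}).\]
The definitions use the group, but the Combinatorial Invariance Conjecture predicts that only the poset $[u,v]$ matters.

\begin{conjecture}[Lusztig; Dyer \cite{DyerThesis}]\label{conj:cic}
Bruhat intervals which are isomorphic as posets have the same $\tR$-polynomial.
\end{conjecture}

Isomorphisms between two lower intervals were treated using special matchings \cite{Brenti04,BCM,Delanoy,duCloux}. Blundell, Buesing, Davies, Veli\v{c}kovi\'c, and Williamson \cite{BBDVW} proposed an approach for $S_n$ through hypercube decompositions, which Barkley and Gaetz \cite{BG} carried out for the intervals defined below. An appendix to \cite{EM} gives a second derivation, in dual form, which builds on the results of \cite{BG}. A recent preprint of OpenAI \cite{OpenAI} presents a proof of all of Conjecture~\ref{conj:cic}, using moment graph sheaves and the Elias--Williamson theorem.

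\begin{definition}[\cite{BG}]
An interval $[u,v]\subset S_n$ is \emph{simple} if the vectors $e_i-e_j\in\RR^n$, one for each atom $(i\,j)u$ of $[u,v]$, are linearly independent. An interval in a symmetric group is \emph{elementary} if it is isomorphic to a simple interval in some symmetric group.
\end{definition}

\begin{example}[\cite{BG}]
Lower intervals are simple. The four atoms of $[1324,4231]$ give dependent vectors, but this interval is a Boolean lattice and hence is elementary.
\end{example}

Our purpose is to give a short proof of the main theorem of \cite{BG}.

\begin{theorem}[{\cite[Thm.~1.6]{BG}}]\label{thm:main}
If an elementary interval $[u,v]\subset S_n$ is isomorphic to an interval $[u',v']\subset S_m$, then $\tR_{u,v}(q)=\tR_{u',v'}(q)$.
\end{theorem}

We keep the plan of Barkley and Gaetz: carry the standard order ideal $I$ of one interval over to a simple interval, order the reflections there so that the edges in $I$ come first, and induct. What changes is the way the two main steps are done.
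\begin{itemize}
\item In \cite[\S3]{BG}, the increasing paths which leave $I$ are counted by developing a theory of strong hypercube clusters and constructing two injections. Here they are counted by one deletion--contraction on the lightest available edge (Lemma~\ref{lem:dc}).
\item In \cite[\S4]{BG}, the reflection order is found by identifying $I$ with part of a coset, using the theorem of Tsukerman and Williams \cite{TW} on faces of Bruhat interval polytopes. Here we choose a linear form on the atoms and follow its sign through diamonds (Proposition~\ref{prop:simple}). No polytopes or cosets appear.
\end{itemize}
The structure theorems of \cite[\S5]{BBDVW}, on which \cite{BG} relies, are not needed either. Beyond the basic description of Bruhat order, we quote only Theorems~\ref{thm:graph} and~\ref{thm:paths}.

Section~\ref{sec:prelim} contains background. Section~\ref{sec:standard} proves a recurrence for increasing paths in an arbitrary interval, and Section~\ref{sec:ideals} constructs the reflection order for a simple interval. The two are combined in Section~\ref{sec:proof}.

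\section{Preliminaries}\label{sec:prelim}

Our reference for Bruhat order is \cite{BB}.

\subsection{Bruhat order}
Permutations are written in one-line notation, so $(i\,j)x$ is obtained from $x$ by exchanging the values $i$ and $j$. The \emph{Bruhat graph} has an edge $x\to(i\,j)x$, with \emph{label} $(i\,j)$, whenever $i<j$ and $i$ is to the left of $j$ in $x$. Its transitive closure is Bruhat order. Such an edge is a cover relation unless some value between $i$ and $j$ is also positioned between them. Let $\Gamma(u,v)$ be the subgraph induced on $[u,v]$.

\begin{theorem}[{Dyer \cite[Prop.~3.3]{Dyer91}}]\label{thm:graph}
Every poset isomorphism $[u,v]\to[u',v']$ of Bruhat intervals in symmetric groups is an isomorphism of unlabelled directed graphs $\Gamma(u,v)\to\Gamma(u',v')$.
\end{theorem}

\subsection{Reflection orders and slopes}
A total order on the transpositions is a \emph{reflection order} if $(i\,k)$ lies between $(i\,j)$ and $(j\,k)$ whenever $i<j<k$. We write $|\gamma|$ for the number of edges in a path $\gamma$.

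\begin{theorem}[{Dyer \cite{Dyer93}; see \cite[Thm.~5.3.4]{BB}}]\label{thm:paths}
For any reflection order, $\tR_{u,v}(q)=\sum_\gamma q^{|\gamma|}$, where $\gamma$ ranges over the directed paths from $u$ to $v$ with increasing labels.
\end{theorem}

We use a standard source of reflection orders. For $c\in\RR^n$, the \emph{slope} of a transposition is
\[\sigma_c(i\,j)=\frac{c_j-c_i}{j-i},\]
and the slope $\sigma_c(x,y)$ of an edge $x\to y$ is the slope of its label. For $i<j<k$ we have
\begin{equation}\label{eq:convex}
\sigma_c(i\,k)=\frac{j-i}{k-i}\,\sigma_c(i\,j)+\frac{k-j}{k-i}\,\sigma_c(j\,k).
\end{equation}
Call $c$ \emph{generic} if all transpositions have different slopes. Generic vectors are dense, and by \eqref{eq:convex} each one orders the transpositions in a reflection order.

\subsection{Diamonds}
A \emph{diamond} is a pair of paths $w\to x\to z$ and $w\to y\to z$ with $x\ne y$. The next lemma is well known (compare \cite[Lem.~3.2]{BG}); we need a version which allows ties.

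\begin{lemma}\label{lem:flip}
For each path $w\to x\to z$ there is exactly one $y\neq x$ with $w\to y\to z$. The label of $x\to z$ lies in the group generated by the labels of $w\to x$ and $w\to y$, and for every $c\in\RR^n$,
\begin{equation}\label{eq:sign}
\sgn\bigl(\sigma_c(x,z)-\sigma_c(w,x)\bigr)=\sgn\bigl(\sigma_c(w,y)-\sigma_c(w,x)\bigr).
\end{equation}
\end{lemma}

We call $w\to y\to z$ the \emph{flip} of $w\to x\to z$.

\begin{proof}
If the two labels are disjoint, the only other path of length two makes the same exchanges in the opposite order. Then $w\to y$ and $x\to z$ have the same label, and everything follows.

Otherwise $zw^{-1}$ is a $3$-cycle, and any path of length two from $w$ to $z$ moves only its three values. Renaming these $1,2,3$, we may work in the Bruhat graph of $S_3$, whose edges are
\begin{equation}\label{eq:S3}
123\to\{213,132\}\to\{231,312\}\to321\qquad\text{and}\qquad123\to321.
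\end{equation}
Here the flip exists and is unique, and any two transpositions generate the group. Suppose $w\to x$ is labelled $(1\,2)$ or $(2\,3)$. By \eqref{eq:convex}, the slopes of the other two transpositions are both greater than, both equal to, or both less than $\sigma_c(w,x)$, which gives \eqref{eq:sign}. If $w\to x$ is labelled $(1\,3)$, the path is $213\to231\to321$ or $132\to312\to321$, and again $w\to y$ and $x\to z$ have the same label.
\end{proof}

An order ideal $I\subset[u,v]$ is \emph{diamond-closed} if it contains the top of every diamond in $\Gamma(u,v)$ whose other three vertices lie in $I$. We say that $c$ \emph{cuts out} $I$ if each edge of $\Gamma(u,v)$ starting in $I$ has slope zero when it ends in $I$, and positive slope when it does not.

\section{Standard hypercube decompositions}\label{sec:standard}

In this section $u<v$ are arbitrary elements of $S_n$. Let $d$ be the least value whose positions in $u$ and $v$ differ, and put
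\[I=\{x\in[u,v]\mid x^{-1}(d)=u^{-1}(d)\}.\]
This is the standard hypercube decomposition of \cite{BBDVW}. It contains $u$ but not $v$.

\begin{lemma}\label{lem:ideal}
The set $I$ is a diamond-closed order ideal, cut out by some $c\in\RR^n$. An edge of $\Gamma(u,v)$ starting in $I$ leaves $I$ exactly when its label is $(d\,a)$ with $a>d$.
\end{lemma}

\begin{proof}
An edge labelled $(i\,j)$, with $i<j$, moves $i$ to the right and leaves smaller values in place. It therefore increases the vector $(x^{-1}(1),\dots,x^{-1}(n))$ lexicographically. So the first $d-1$ entries of this vector are constant on $[u,v]$, and every label in $\Gamma(u,v)$ has $i\ge d$. The edges with $i=d$ move $d$ to the right, and the others do not move it. Hence $I$ is an order ideal, and the edges leaving it are as stated. It is cut out by the vector with $c_i=0$ for $i\le d$ and $c_i=1$ for $i>d$, so \eqref{eq:sign} shows that it is diamond-closed.
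\end{proof}

Fix $x\in I$. Call a set $Y=\{a_1>\dots>a_k\}\subset\{d+1,\dots,n\}$ \emph{decreasing} if $d,a_1,\dots,a_k$ occur in $x$ in this order from left to right. Let $x_Y$ be the result of overwriting this subsequence with $a_1,\dots,a_k,d$. Thus $x_\varnothing=x$, and different sets $Y$ give different permutations. Let $\cA_x$ be the family of decreasing sets $Y$ with $x_Y\le v$. For $a\notin Y$, we abbreviate $Y\cup\{a\}$ to $Ya$.

\begin{example}
For $d=1$, $x=21543$, and $Y=\{5,3\}$, we have $x_Y=25341$. Adding $4$ to $Y$ gives $25431$, which differs from $x_Y$ by the transposition $(3\,4)$.
\end{example}

The permutations $x_Y$ are the vertices of the hypercubes in \cite{BBDVW}. Part (b) of the next lemma is property (HC4) of \cite{BG}.

\begin{lemma}\label{lem:cube}
Let $a,b\notin Y$ be distinct.
\begin{enumerate}
\item[(a)] If $Ya$ is decreasing, then $x_Y\to x_{Ya}$ is an edge with label $(a^-\,a)$, where $a^-$ is the largest element of $Y\cup\{d\}$ below $a$. In particular, $\cA_x$ is closed under taking subsets, and $x_Y\in[u,v]$ for $Y\in\cA_x$.
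\item[(b)] If $Ya$ and $Yb$ are decreasing and there are edges $x_{Ya}\to z$ and $x_{Yb}\to z$, then $Yab$ is decreasing and $z=x_{Yab}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The permutations $x_Y$ and $x_{Ya}$ differ in two positions only. Read from left to right, these contain $a^-,a$ in $x_Y$ and $a,a^-$ in $x_{Ya}$.

(b) Say $a>b$, so that $Yab$ is decreasing exactly when $a$ is to the left of $b$ in $x$. By Lemma~\ref{lem:flip}, the label of $x_{Ya}\to z$ lies in the group generated by $(a^-\,a)$ and $(b^-\,b)$.

If $a^-\ne b^-$, then $a>a^->b>b^-$ and $a^-\in Y$. So $a,a^-,b$ occur in this order in $x$, and $Yab$ is decreasing. The only possible label is $(b^-\,b)$.

If $a^-=b^-=p$, then $p<b<a$. In $x_Y$ the value $p$ precedes $a$ and $b$, which have the same positions as in $x$. If $b$ preceded $a$, then $x_{Ya}$ would contain the subsequence $a,b,p$, and no label would be possible. So $a$ precedes $b$, the set $Yab$ is decreasing, and $x_{Ya}$ contains the subsequence $a,p,b$. The only possible label is $(p\,b)$.

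In both cases $Yab$ is decreasing and there is only one possibility for $z$. By (a), $x_{Yab}$ is such a possibility.
\end{proof}

We now count increasing paths, remembering only two properties of slopes. Neither property mentions labels, so both will survive an isomorphism of intervals.

\begin{definition}
A \emph{weighting} is a real function $\sigma$ on the edges of $\Gamma(u,v)$ such that:
\begin{enumerate}
\item[(W1)] different edges starting at the same vertex have different weights;
\item[(W2)] if $w\to y'\to z$ is the flip of $w\to y\to z$, then $\sigma(y,z)>\sigma(w,y)$ if and only if $\sigma(w,y')>\sigma(w,y)$.
\end{enumerate}
It is \emph{adapted} to $I$ if the edges inside $I$ have negative weight and the edges leaving $I$ have positive weight.
\end{definition}

Fix a weighting $\sigma$. Let $\tR^\sigma_{y,z}=\sum_\gamma q^{|\gamma|}$, summed over the paths from $y$ to $z$ with strictly increasing weights. For $\tau\in\RR$, let $F(y,\tau)$ be the part of $\tR^\sigma_{y,v}$ coming from paths whose weights all exceed $\tau$.

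\begin{lemma}\label{lem:dc}
Let $Y\in\cA_x$, and let $Z$ be a set of values $a\notin Y$ with $Ya\in\cA_x$. Suppose that the edges of weight greater than $\tau$ starting at $x_Y$ are exactly the edges $x_Y\to x_{Ya}$ for $a\in Z$. Then
\[F(x_Y,\tau)=\sum_X q^{|X|},\]
summed over the subsets $X\subset Z$ such that $Y\cup X\in\cA_x$ and $x_{Y\cup X}=v$.
\end{lemma}

\begin{proof}
We induct on $|Z|$. If $Z=\varnothing$, both sides are $1$ when $x_Y=v$ and $0$ otherwise. If not, choose $a\in Z$ so that the weight $\tau'$ of $x_Y\to x_{Ya}$ is least. A path either avoids this edge or begins with it, so by (W1)
\[F(x_Y,\tau)=F(x_Y,\tau')+q\,F(x_{Ya},\tau').\]
The induction hypothesis applies to the first term with the set $Z\setminus\{a\}$. This accounts for the subsets $X$ which omit $a$.

For the second term, consider an edge $x_{Ya}\to z$ of $\Gamma(u,v)$. By (W2), its weight exceeds $\tau'$ exactly when the flip of $x_Y\to x_{Ya}\to z$ passes through $x_{Yb}$ for some $b\in Z\setminus\{a\}$. By Lemma~\ref{lem:cube}, this happens exactly when $z=x_{Yab}$ for some $b$ in
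\[Z'=\{b\in Z\setminus\{a\}\mid Yab\in\cA_x\}.\]
So the induction hypothesis applies to $F(x_{Ya},\tau')$ with the set $Z'$. Since $\cA_x$ is closed under taking subsets, the second term accounts for the subsets $X$ which contain $a$.
\end{proof}

\begin{proposition}\label{prop:recurrence}
For every weighting $\sigma$ adapted to $I$,
\begin{equation}\label{eq:recurrence}
\tR^\sigma_{u,v}=\sum_{x\in I}\tR^\sigma_{u,x}\sum_{\substack{Y\in\cA_x\\ x_Y=v}}q^{|Y|}.
\end{equation}
\end{proposition}

\begin{proof}
Cut an increasing path from $u$ to $v$ at its last vertex $x$ in the order ideal $I$. The weights before $x$ are negative and those after $x$ are positive. Conversely, an increasing path from $u$ to $x\in I$, followed by a path counted by $F(x,0)$, is increasing and leaves $I$ at $x$. Hence $\tR^\sigma_{u,v}=\sum_{x\in I}\tR^\sigma_{u,x}F(x,0)$. By Lemma~\ref{lem:ideal}, the edges of positive weight starting at $x\in I$ are the edges $x\to x_{\{a\}}$ with $\{a\}\in\cA_x$. Now apply Lemma~\ref{lem:dc} with $Y=\varnothing$ and $\tau=0$.
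\end{proof}

\begin{remark}
For the $\tR$-polynomials themselves, \eqref{eq:recurrence} is the recurrence of \cite[Thm.~5.1]{BG}, where an equivalent formula is traced to Brenti \cite[Cor.~3.9]{Brenti97}. We need it for an order on edges which comes from a different group. Passing through such a transported order one edge at a time is also a feature of the sheaf-theoretic argument in \cite{OpenAI}.
\end{remark}

\section{Diamond-closed order ideals}\label{sec:ideals}

This section contains our only use of linear independence.

\begin{proposition}\label{prop:simple}
Every nonempty diamond-closed order ideal $I$ of a simple interval $[u,v]\subset S_n$ is cut out by some $c\in\RR^n$.
\end{proposition}

\begin{proof}
Since $[u,v]$ is simple, we can choose $c$ so that, for each atom $z$, the slope of $u\to z$ is $0$ if $z\in I$ and $1$ otherwise. Let $x\to z$ be any edge of $\Gamma(u,v)$ with $x\in I$. We show, by induction on $\ell(x)+\ell(z)$, that its slope is zero if $z\in I$ and positive otherwise.

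Suppose $x\ne u$. Choose an edge $w\to x$ of $\Gamma(u,v)$, and let $w\to y\to z$ be the flip of $w\to x\to z$. Then $w\in I$, and the induction hypothesis applies to both edges from $w$. Thus $\sigma_c(w,x)=0$, and by \eqref{eq:sign} the slopes $\sigma_c(x,z)$ and $\sigma_c(w,y)$ have the same sign. Since $I$ is a diamond-closed order ideal, $z\in I$ if and only if $y\in I$. The claim follows.

Suppose $x=u$. We may assume that $z=(i\,k)u$ is not an atom, so $u$ has a subsequence $i,j,k$ with $i<j<k$. Its six rearrangements form a copy of \eqref{eq:S3} with bottom $u$ and top $z$. Put $y_1=(i\,j)u$ and $y_2=(j\,k)u$. By \eqref{eq:convex} and induction, $\sigma_c(u,z)\ge0$, with equality exactly when $y_1,y_2\in I$. If $z\in I$, then $y_1,y_2\in I$ because $I$ is an order ideal. Conversely, if $y_1,y_2\in I$, then diamond-closedness puts the next two elements of \eqref{eq:S3} in $I$, and then $z$.
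\end{proof}

\section{Combinatorial invariance}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both intervals in the theorem are isomorphic to one simple interval. It therefore suffices to prove that $\tR_{u,v}=\tR_{u',v'}$ whenever $x\mapsto x'$ is an isomorphism from an interval $[u,v]\subset S_n$ to a simple interval $[u',v']\subset S_m$. We induct on the length of the interval, the case $u=v$ being trivial.

Let $I\subset[u,v]$ be the order ideal of Section~\ref{sec:standard}, and let $I'$ be its image. By Lemma~\ref{lem:ideal}, $I$ is diamond-closed and is cut out by some $c\in\RR^n$. By Theorem~\ref{thm:graph}, $I'$ is also a diamond-closed order ideal, so by Proposition~\ref{prop:simple} it is cut out by some $c'\in\RR^m$.

Subtract $\varepsilon i$ from the $i$-th coordinates of $c$ and $c'$, for every $i$. This lowers all slopes by $\varepsilon$. For small $\varepsilon>0$, the edges inside $I$ or $I'$ now have negative slope, and the edges leaving them still have positive slope. After a further small perturbation, $c$ and $c'$ are also generic. By Theorem~\ref{thm:graph} and Lemma~\ref{lem:flip},
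\[\sigma(x,y)=\sigma_c(x,y)\qquad\text{and}\qquad\sigma'(x,y)=\sigma_{c'}(x',y')\]
are then two weightings of $\Gamma(u,v)$, both adapted to $I$. Theorem~\ref{thm:paths} gives
\[\tR^\sigma_{u,x}=\tR_{u,x}\qquad\text{and}\qquad\tR^{\sigma'}_{u,x}=\tR_{u',x'}\qquad\text{for all }x\in[u,v].\]

If $x\in I$, then $[u',x']$ is shorter than $[u',v']$, and it is simple because its atoms are atoms of $[u',v']$. By induction, $\tR^\sigma_{u,x}=\tR^{\sigma'}_{u,x}$ for all $x\in I$. The right side of \eqref{eq:recurrence} is therefore the same for $\sigma$ and $\sigma'$, and so $\tR_{u,v}=\tR_{u',v'}$.
\end{proof}

\end{document}
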